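\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\bG}{\mathbf G}
\newcommand{\tG}{\widetilde{\mathbf G}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\bx}{\mathbf x}
\newcommand{\be}{\mathbf e}
\newcommand{\bw}{\mathbf w}
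\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{The affine sieve in norm balls without equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be any subgroup of $\SL_n(\Z)$ whose Zariski closure is connected and almost $\Q$-simple, and let $f$ be an integer polynomial which is not identically zero on $\G$. We prove that, for a fixed $R$, the elements at which $f$ has at most $R$ prime factors have the same growth exponent in norm balls as $\G$ itself. No geometric hypothesis is made, and $\G$ need not be finitely generated. We also prove a prime number theorem for the thin orbits on quadrics in which Kelmer and Kontorovich found the sieve axioms to fail.
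\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Affine Sieve of Bourgain, Gamburd and Sarnak \cite{BGS10} produces almost prime values of polynomials on groups of integer matrices. When the group is ordered by word length, the theory is available in great generality \cite{SGS13}. The natural ordering in number theory is by size, and there the usual procedure begins by counting the elements of a norm ball in each congruence class. For a general thin group this first step is out of reach. Moreover, Kelmer and Kontorovich \cite{KK18} showed that the expected answer can be wrong: certain thin orbits on quadrics, ordered by size, do not equidistribute among congruence cosets. They asked for sieve methods that survive this failure.

We give two such methods. The first, which is our main result, sieves an arbitrary thin group with simple Zariski closure in norm balls, and requires no counting theorem. The second is elementary. It treats the orbits of \cite{KK18}, and in them it detects primes.

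\subsection{Statement of the Main Theorem}\

Let $\bG\subset\SL_n$ be a nontrivial connected semisimple $\Q$-group, and let $\G<\bG\cap\SL_n(\Z)$ be Zariski dense in $\bG$. We assume that
\begin{equation}\label{eq:irr}
\text{$\G$ has finite intersection with every proper normal $\Q$-subgroup of $\bG$.}
\end{equation}
This is automatic if $\bG$ is almost $\Q$-simple, as are $\SL_n$, $\mathrm{Sp}_{2g}$, and the special orthogonal groups of rational forms of signature $(k,1)$, $k\ge2$. Fix a norm on $n\times n$ matrices, and set
\[
\cN(T):=\#\{\g\in\G:\|\g\|\le T\},\qquad
\delta:=\limsup_{T\to\infty}\frac{\log\cN(T)}{\log T}.
\]
The exponent $\delta$ is positive by the Tits alternative, and the $\limsup$ is a limit (Corollary \ref{cor:growth}). For an integer polynomial $f$ in the matrix entries, put
\[
\cN_{f,R}(T):=\#\{\g\in\G:\|\g\|\le T,\ \Omega(f(\g))\le R\}.
\]
Here $\Omega$ counts prime factors with multiplicity, and $\Omega(0)=\infty$.

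\begin{thm}\label{thm:main}
Assume \eqref{eq:irr}, and that $f$ does not vanish identically on $\bG$. Then there is an $R=R(\G,f)$ such that, as $T\to\infty$,
\begin{equation}\label{eq:main}
\cN_{f,R}(T)\ =\ T^{\delta+o(1)}.
\end{equation}
If in addition $\cN(T)\gg T^\delta(\log T)^{-b}$ for some $b$ and all large $T$, then
\begin{equation}\label{eq:main2}
\cN_{f,R}(T)\ \ge\ T^\delta\exp\big(-O((\log\log T)^2)\big).
\end{equation}
\end{thm}

\begin{rmk}
The point is that a single $R$ gives the full exponent. One could append a random word of norm $T^\vep$ to each element of norm $T^{1-\vep}$, and sieve in the word. This sacrifices a factor $T^{O(\vep)}$ and has level of distribution only $T^{O(\vep)}$, so that $R\to\infty$ as $\vep\to0$. To avoid the loss, the expansion has to come from the unknown set of elements that accounts for the growth of $\G$.
\end{rmk}

\begin{rmk}
The theorem applies, for instance, to all Zariski dense subgroups of $\SL_n(\Z)$ or $\mathrm{Sp}_{2g}(\Z)$, among them the thin symplectic monodromy groups. It also applies to geometrically infinite and to infinitely generated Zariski dense subgroups of $\SO(k,1;\Z)$.
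\end{rmk}

\begin{rmk}
Theorem \ref{thm:main} determines the exponent of $\cN_{f,R}(T)$, but not its order of magnitude. Where a uniform counting theorem is known, the usual sieve loses only a power of $\log T$, and also gives upper bounds. We obtain neither in general. Nor do we treat arbitrary orbits of $\G$, which can grow faster than $\G$ itself.
\end{rmk}

\subsection{Primes in the Lacunary Orbits}\label{sec:introlac}\

The orbits in \cite{KK18} are examples of such faster growth. Let $Q$ be a nondegenerate indefinite integral ternary quadratic form, with bilinear form $\langle\cdot,\cdot\rangle$. Let $\G<\SO_Q^\circ(\R)\cap\SL_3(\Z)$ be finitely generated, Zariski dense and of infinite covolume. Take $\bx_0\in\Z^3$ whose stabilizer is diagonalizable over $\R$, so that $\bx_0^\perp$ contains two isotropic directions. Following \cite{KK18}, we call the orbit $\cO=\bx_0\G$ {\bf lacunary} if at least one of these directions is a cusp of $\G$.

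If $u$ generates the stabilizer of such a cusp, then $\bx_0u^k=\bx_0+k\be$ for a nonzero isotropic $\be\in\Z^3$. Let $\cL$ be the set of all progressions $(\bx_0+\Z\be)\g$, $\g\in\G$, obtained from the one or two cusps. We write a member of $\cL$ as $L=\bx_L+\Z\be_L$.

Let $f(\bx)=\langle\bx,\bw\rangle$ be an integral linear form with $Q(\bw)\ne0$. It is constant on at most four lines of the quadric $Q=Q(\bx_0)$. Let $\cO'$ be $\cO$ with these lines removed.

\begin{thm}\label{thm:lac}
If $\cO$ is lacunary, then for any norm on $\R^3$,
\[
\#\{\bx\in\cO':\|\bx\|\le T,\ |f(\bx)|\text{ is prime}\}\ =\ (\fS+o(1))\frac T{\log T},
\]
where $\fS$ is the convergent series
\[
\fS:=\sum_{\substack{L\in\cL,\ f(\be_L)\ne0\\ \gcd(f(\bx_L),f(\be_L))=1}}
\frac2{\|\be_L\|}\cdot\frac{|f(\be_L)|}{\varphi(|f(\be_L)|)}.
\]
Moreover, $\fS>0$ if and only if for every $q\ge1$ there is an $\bx\in\cO$ with $\gcd(f(\bx),q)=1$.
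\end{thm}

Thus the failure of equidistribution shows up in the constant, where a twisted Eisenstein series takes the place of the usual product of local densities. The local-global principle for primes is unaffected.

\subsubsection{Taxonomy}\

The table places these results among the closest earlier ones.

\begin{table}[h]
\begin{tabular}{|l|l|l|}
\hline
Group or orbit & Ordering & Almost primes\\
\hline
finitely generated, Zariski dense & word length & \cite{BGS10,SGS13}\\
\hline
lattice & norm & \cite{LS10,NS10}\\
\hline
geometrically finite, hyperbolic & norm & \cite{Kon09,BGS11,KO12},\\
(under various hypotheses) & & \cite{MO15,OW16}\\
\hline
any group satisfying \eqref{eq:irr} & norm & Theorem \ref{thm:main}\\
\hline
lacunary orbit & norm & Theorem \ref{thm:lac}\\
\hline
\end{tabular}
\end{table}

The works in the second and third rows all rest on an asymptotic count which is uniform over congruence classes, proved by spectral theory, mixing or transfer operators.

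\subsection{Outline of the Proofs and Paper}\

We do not sieve the ball. We sieve a random product whose {\it letters} are drawn from balls of radii $X,X^{1/2},X^{1/4},\dots$, and are separated by very short random words, the {\it spacers}.

The spacers do two jobs. First, they prevent cancellation between letters, so that the product takes $T^{\delta-o(1)}$ values. Second, they put the letters in general position. A ball in $\G$ might lie mostly in a proper subvariety, but a product of boundedly many suitably spaced letters escapes every hyperplane of the adjoint algebra, with a saving which is a {\it power of the radius}. The Bourgain--Gamburd method \cite{BG08} turns this into a level of distribution which is a fixed power of $T$.

Several ideas here have been used before. The control of cancellation is a quantitative form of Quint's generic product \cite{Qui02}. Product sets with geometrically spaced scales appear in work of Bourgain and Kontorovich \cite{BK14}. The use of generic elements to raise dimension is familiar from \cite{EMO05,Hel08}. Spectral bounds which improve with the scale of the generators were obtained, in an archimedean setting, in \cite{BISG17}. The deep input is the work of Varj\'u \cite{Var12} and Salehi Golsefidy and Varj\'u \cite{SGV12} on square-free moduli.

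Section \ref{sec:prelim} collects preliminaries. Theorem \ref{thm:main} is proved in two stages in Section \ref{sec:main}, and Theorem \ref{thm:lac} in Section \ref{sec:lac}.

\subsection{Notation}\

Implied constants, and the constant $C$, depend only on the group, the norm and $f$, unless indicated otherwise. The value of $C$ may vary between occurrences, while numbered constants are fixed. The letter $p$ denotes a prime, and $\omega(q)$ is the number of primes dividing $q$. The norm $\|\mu\|_2$ of a measure on a finite group is taken with respect to counting measure.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finite Quotients}\label{sec:finite}\

In proving Theorem \ref{thm:main} we may change the norm, pass to a subgroup of finite index, and replace $f$ by $f(\g_0\,\cdot)$ with $\g_0\in\G$. So assume that $f(1)\ne0$.

Let $\pi:\tG\to\bG$ be the simply connected cover. Realize $\tG$ as a matrix group by the direct sum of $\pi$ and a faithful $\Q$-representation. Then $\pi(\tG(\Z))$ has finite index in $\bG\cap\SL_n(\Z)$ \cite[Ch.~4]{PR94}. We may therefore assume that $\G$ is torsion-free and lifts isomorphically to $\tG(\Z)$. This gives homomorphisms
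\[
\G\to G_q:=\tG(\Z/q\Z),
\]
through which the matrix $\g\bmod q$ factors. Fix $m$ with $|G_q|\le q^m$ for all $q$.

The group $\G$ contains a finitely generated Zariski dense subgroup $\G_0$. Indeed, take a finitely generated subgroup whose closure has maximal dimension. The identity component of that closure is normalized by $\G$ and meets $\G$ in an infinite set, so it equals $\bG$ by \eqref{eq:irr}.

Let $\fg$ be the Lie algebra of $\bG$ over $\Q$. We use the lattice $\fg\cap M_n(\Z)$ to write each $\Ad\g$ as an integer matrix, and to define the reduction $\fg_p$. There are $M_0\ge2$ and $\kappa\ge1$ such that the following standard facts hold for $p\nmid M_0$.
\begin{enumerate}
\item[(F1)] (Strong approximation \cite{MVW84,Nor87}.) The closure of $\G_0$ in $\prod_p\tG(\Z_p)$ contains $\prod_{p\nmid M_0}\tG(\Z_p)$.
\item[(F2)] The group $G_p$ is a product of quasi-simple groups of Lie type in characteristic $p$. It is perfect, and its nontrivial complex representations have dimension at least $p^{1/2}$ \cite{LS74}. For distinct $p$ these groups have no common simple quotient.
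\item[(F3)] (Nori \cite{Nor87}.) The Lie algebra of $\tG$ over $\F_p$ is $\fg_p$, and it is perfect. If $H\le G_p$, then the logarithms of the elements of order $p$ in $H$ span $\fg_p$ if and only if $H=G_p$.
\item[(F4)] (Lang--Weil.) The proportion $\beta(p)$ of $G_p$ on which $f$ vanishes satisfies $\beta(p)\le\kappa/p\le1/2$.
\end{enumerate}

Put $M:=M_0f(1)^2$, and replace $\G$ and $\G_0$ by their principal congruence subgroups of level $M$. Then
\begin{equation}\label{eq:badprimes}
f(\g)/f(1)\ \text{ is an integer coprime to $M$, for all }\g\in\G.
\end{equation}
Until the end of Section \ref{sec:main}, {\it all moduli are square-free and coprime to $M$}. By (F1), the group $\G_0$ maps onto every $G_q=\prod_{p\mid q}G_p$.

Let $\cA\subset\End(\fg)$ be the $\Q$-span of $\Ad\G$. It is an algebra, and we write $D:=\dim\cA$. The next lemma detects proper subgroups by linear algebra.

\begin{lem}\label{lem:subgroup}
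Let $p\nmid M$. Every proper subgroup $H<G_p$ has a subgroup $H'$ of index at most $C$ such that the $\F_p$-span of $\Ad H'$ has dimension less than $D$.
\end{lem}

\begin{proof}
Since $\G$ maps onto $G_p$, the span of $\Ad G_p$ has dimension at most $D$. It suffices to find an $H'$ whose span is smaller than this one.

Let $\fh\ne\fg_p$ be the span of the logarithms in (F3). It is $H$-stable. If it is not $G_p$-stable, take $H'=H$. Otherwise $\fh$ is an ideal, by (F3) for $G_p$ and the identity $\ad(\log u)=\log\Ad u$. Then the elements of order $p$ in $H$ act trivially on $\fg_p/\fh$. As $p$ is large, there are no elements of order $p^2$, so the image of $H$ in $\GL(\fg_p/\fh)$ has order prime to $p$. By Jordan's theorem it has an abelian subgroup of bounded index. Let $H'$ be the preimage.

The span of $\Ad H'$ acts commutatively on $\fg_p/\fh$. If the perfect group $G_p$ did so too, it would act trivially. This would give $[\fg_p,\fg_p]\subset\fh$, contrary to (F3).
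\end{proof}

\subsection{Expansion}\

Fix a finite symmetric generating set of $\G_0$ containing the identity. Let $\sigma_\ell$ be the law of a product of $\ell$ independent uniform generators. We use two known theorems, both of which rest on the product theorems of \cite{Hel08,BGT11,PS16}.

\begin{thm}[{\cite[Theorem 1]{SGV12}}]\label{thm:gap}
There is a $c>0$ such that $\|\rho(\sigma_\ell)\|\le e^{-c\ell}$ for all $\ell$, all $q$, and all nontrivial irreducible unitary representations $\rho$ of $G_q$.
\end{thm}

\begin{thm}[{$\ell^2$-flattening; \cite[Theorem 13]{Var12}, \cite[\S4]{SGV12}}]\label{thm:flat}
For every $\vep>0$ there is an $\vep'>0$ with the following property. Let $\mu$ be a symmetric probability measure on $G_q$. Suppose that $\|\mu\|_2>|G_q|^{-1/2+\vep}$, and that $\mu(xH)<[G_q:H]^{-\vep}$ for all $x\in G_q$ and all proper subgroups $H$. Then
\[
\|\mu*\mu\|_2\ll_\vep\|\mu\|_2^{1+\vep'}.
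\]
\end{thm}

A well-known consequence of Theorem \ref{thm:gap} is that random words stay away from subvarieties. Let $\mathcal P_d$ be the space of functions on $\bG(\R)$ given by real polynomials of degree at most $d$, with any fixed norm.

\begin{lem}\label{lem:escape}
Fix $d$. After decreasing $c$, we have for all nonzero $P\in\mathcal P_d$ and all $\ell\ge1$ that
\[
\sigma_\ell\{g:|P(g)|\le e^{-C\ell}\|P\|\}\ll e^{-c\ell},
\]
where the constants may depend on $d$.
\end{lem}

\begin{proof}
Choose a basis of $\mathcal P_d$ consisting of monomials, and let $v(g)$ be the vector of their values at $g$. On the support of $\sigma_\ell$ it is an integer vector of size $e^{O(\ell)}$. If $C$ is large, Cramer's rule shows that the vectors $v(g)$ with $|P(g)|\le e^{-C\ell}\|P\|$ cannot span. So all such $g$ are zeros of one combination $P_0$ of the monomials with coprime integer coefficients.

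Fix once and for all elements of $\G$ whose vectors $v(\cdot)$ form a basis. For every $p$ not dividing their determinant, $P_0$ is nonzero modulo $p$ at one of them. Hence, for all large $p$, it vanishes on a proportion $O(1/p)$ of $G_p$, uniformly in $P_0$. Theorem \ref{thm:gap} bounds the required probability by $O(1/p)+p^me^{-c\ell}$. Choose $p\asymp e^{c\ell/(m+1)}$.
\end{proof}

\subsection{Transverse Products}\

By Mostow's theorem, $\bG(\R)$ is self-adjoint for some inner product on $\R^n$. We use the corresponding operator norm. In the Cartan decomposition $\bG(\R)=KA^+K$, we may take $K$ orthogonal and $A$ diagonal in an orthonormal basis. Order the weight spaces of $A$ decreasingly, using a generic element of $A^+$. Then the negative root group $N^-$, the centralizer $Z$ of $A$, and the positive root group $N^+$ are block lower unipotent, block diagonal and block upper unipotent, respectively. Since $N^\pm$ changes weights by sums of positive or negative roots,
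\begin{equation}\label{eq:contract}
\|au^-a^{-1}\|\ll\|u^-\|,\qquad \|a^{-1}u^+a\|\ll\|u^+\|\qquad(a\in A^+,\ u^\pm\in N^\pm).
\end{equation}

Let $\Delta$ be the product of the leading principal block minors. Any $w\in\bG(\R)$ with $\Delta(w)\ne0$ has a block factorization $w=u^-zu^+$, whose entries are polynomials in those of $w$ and in $1/\Delta(w)$. The factors lie in $N^-$, $Z$ and $N^+$, because they do so on the Zariski dense set $N^-ZN^+$.

For each $\g\in\G$ fix a decomposition $\g=k(\g)a(\g)l(\g)\in KA^+K$. Call $(s,g,t)\in\G^3$ {\bf $\Lambda$-transverse} if
\[
\|g\|\le\Lambda\qquad\text{and}\qquad|\Delta(l(s)\,g\,k(t))|\ge\Lambda^{-1}.
\]
The functions $g\mapsto\Delta(lgk)$, $l,k\in K$, form a compact set of nonzero polynomials. We apply Lemma \ref{lem:escape} from now on with $d=\max(\deg\Delta,2n)$. It gives a $C_1\ge1$ such that, for all $s,t\in\G$,
\begin{equation}\label{eq:transprob}
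\sigma_\ell\{g:(s,g,t)\text{ is not $e^{C_1\ell}$-transverse}\}\ll e^{-c\ell}.
\end{equation}

\begin{lem}\label{lem:mult}
Let $X,\Lambda\ge2$ and $\g\in\G$. There are at most $\Lambda^C(\log 2X)^n$ triples $(s,g,t)$ which are $\Lambda$-transverse and satisfy $sgt=\g$ and $\|s\|\le X$.
\end{lem}

\begin{proof}
Call a matrix {\it small} if its norm is at most $\Lambda^{O(1)}$. Inverses of small elements of $\SL_n(\R)$ are small. Write $s=kal$, $t=k'a'l'$ and $lgk'=u^-zu^+$, where the last three factors are small. Put
\[
b:=k\,(au^-a^{-1}),\qquad h:=aa',\qquad b':=z\,(a'^{-1}u^+a')\,l'.
\]
By \eqref{eq:contract}, $b$ and $b'$ are small, and
\begin{equation}\label{eq:two}
\g=b\,h\,b',\qquad s=b\,a\,(u^-)^{-1}l.
\end{equation}
In particular, the diagonal entries of $h$ are the singular values of $\g$, up to order and factors $\Lambda^{O(1)}$.

We can therefore sort the triples into $\Lambda^{O(1)}(\log2X)^n$ classes with the following properties. For two triples in one class, marked by subscripts $1$ and $2$, the matrices $a_1^{-1}a_2$ and $h_1^{-1}h_2$ are small, and $y:=b_1^{-1}b_2$ lies in a fixed compact neighborhood of the identity on which $\Delta\ne0$.

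Write $y=v^-y_0v^+\in N^-ZN^+$, with bounded factors. By the first identity in \eqref{eq:two}, $h_1^{-1}yh_1$ is small. Since $h_1^{-1}v^+h_1$ is bounded, $h_1^{-1}v^-h_1$ is small. By \eqref{eq:contract}, so is
\[
a_1^{-1}v^-a_1=a_1'\,(h_1^{-1}v^-h_1)\,a_1'^{-1}.
\]
Hence $a_1^{-1}ya_1$ is small, and the second identity in \eqref{eq:two} shows that $s_1^{-1}s_2$ is small. This is an integer matrix, so each class contains $\Lambda^{O(1)}$ values of $s$. There are $\Lambda^{O(1)}$ values of $g$, and $s$ and $g$ determine $t$.
\end{proof}

We recover the regularity of growth, which is due to Quint \cite{Qui02}.

\begin{cor}\label{cor:growth}
We have $\cN(T)=T^{\delta+o(1)}$.
\end{cor}

\begin{proof}
By \eqref{eq:transprob} with a large fixed $\ell$, there is a constant $\Lambda$ such that every pair $(s,t)$ extends to a $\Lambda$-transverse triple. Lemma \ref{lem:mult} gives
\[
\cN(\Lambda XY)\ge\frac{\cN(X)}{\Lambda^C(\log2X)^n}\,\cN(Y).
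\]
Iterating with $X$ fixed, we find that
\[
\liminf_{T\to\infty}\frac{\log\cN(T)}{\log T}\ge\frac{\log\cN(X)-\log\big(\Lambda^C(\log 2X)^n\big)}{\log(\Lambda X)}.
\]
Now let $X\to\infty$ along a sequence realizing the $\limsup$.
\end{proof}

\section{Sieving a Random Product}\label{sec:main}

The upper bound in \eqref{eq:main} is trivial. For the lower bound, let $T$ be large, and set
\begin{equation}\label{eq:ell}
\ell:=\lceil(2\kappa+1)c^{-1}\log\log T\rceil,\qquad\Lambda:=e^{C_1\ell}.
\end{equation}
Thus $e^{-c\ell}\le(\log T)^{-2\kappa-1}$ and $\Lambda=(\log T)^{O(1)}$. A {\bf spacer} is a random element with law $\sigma_\ell$. Having enlarged $C_1$ if necessary, we assume that every spacer has norm at most $\Lambda$.

\subsection{Stage 1: A Spectral Gap from Growth}\

We first decompose a ball into pieces, each of which is well spread in its own linear span. Note that the matrices $\Ad\g$, $\g\in\G$, are pairwise non-proportional. Indeed, proportional automorphisms of $\fg$ are equal, and the torsion-free group $\G$ meets the center of $\bG$ trivially.

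\begin{lem}\label{lem:pieces}
Let $Y$ be large, and put $\theta(Y):=(\cN(Y)/2)^{-1/D}$. There is a subset $S(Y)$ of $\{\g\in\G:\|\g\|\le Y\}$, of size at least $\cN(Y)/2$, which is a disjoint union of {\bf pieces} $P$ with the following property. The span $W$ of $\Ad P$ has dimension at least $2$, and for every proper subspace $W'\subset W$,
\begin{equation}\label{eq:spread}
\#\{s\in P:\Ad s\in W'\}\le\theta(Y)\,|P|.
\end{equation}
\end{lem}

\begin{proof}
Write $\theta=\theta(Y)<1$. We remove pieces from the ball as long as the remaining set $S'$ has at least $\cN(Y)/2$ elements. Choose a subspace $W\subset\cA$ of least dimension such that $P:=\{s\in S':\Ad s\in W\}$ satisfies
\[
|P|\ge\theta^{D-\dim W}|S'|.
\]
Such a $W$ exists, since $\cA$ qualifies. It is nonzero, so $|P|\ge\theta^{-1}>1$, and hence $\dim W\ge2$. Minimality gives \eqref{eq:spread}, which in turn shows that $\Ad P$ spans $W$.
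\end{proof}

A {\bf block} at scale $Y$ is a random product
\[
B=s_1g_1s_2g_2\cdots s_Dg_D
\]
of independent factors, where the {\bf letters} $s_i$ are uniform in $S(Y)$ and the $g_i$ are spacers. Its {\bf frame} consists of the spacers $g_i$ and the pieces $P_i$ containing the $s_i$. Given the frame, the letters are independent, and $s_i$ is uniform in $P_i$. Let $U_i\subset\cA$ be the span of $\Ad(P_1g_1\cdots g_{i-1}P_i)$. We call the frame {\bf good} if $U_D=\cA$.

\begin{lem}\label{lem:block}
The frame is good with probability $1-O(e^{-c\ell})$. Given a good frame, we have for every proper subspace $W\subset\cA$ that
\begin{equation}\label{eq:block}
\PP(\Ad B\in W)\le D\,\theta(Y).
\end{equation}
\end{lem}

\begin{proof}
Fix all the pieces and $g_1,\dots,g_{i-1}$, and suppose that $U_i\ne\cA$. Choose distinct $s,s'\in P_{i+1}$, and put $h=s's^{-1}$. The space $U_{i+1}$ contains $U_i\Ad(g_is)$ and $U_i\Ad(g_is')$. So $\dim U_{i+1}>\dim U_i$ unless $g=g_i$ satisfies
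\begin{equation}\label{eq:stuck}
U_i\Ad(ghg^{-1})=U_i.
\end{equation}
Suppose that \eqref{eq:stuck} held for all $g\in\G$. Since $h$ has infinite order, \eqref{eq:irr} shows that its conjugates generate a Zariski dense subgroup. Then $U_i$ would be a right ideal of $\cA$. But it contains an element of $\Ad\G$, which is a unit, and this contradicts $U_i\neq\cA$.

Hence there are $w\in U_i$ and a linear functional $\lambda$ vanishing on $U_i$ such that $g\mapsto\lambda(w\Ad(ghg^{-1}))$ is a nonzero element of $\mathcal P_{2n}$. By Lemma \ref{lem:escape}, \eqref{eq:stuck} has probability $O(e^{-c\ell})$. Summing over $i<D$ proves the first claim.

For the second, let $W_i$ be the span of $\Ad P_i$, and let $\lambda\ne0$ be a functional on $\cA$ vanishing on $W$. Since the frame is good,
\[
(w_1,\dots,w_D)\mapsto\lambda\big(w_1\Ad(g_1)\cdots w_D\Ad(g_D)\big)
\]
is a nonzero multilinear form on $W_1\times\dots\times W_D$. Substitute $w_i=\Ad s_i$ one variable at a time. At each step, the values which make the remaining form zero lie in a proper subspace of $W_i$. By \eqref{eq:spread} they have probability at most $\theta(Y)$.
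\end{proof}

One block controls subgroups of $G_q$ whose index is comparable, on a logarithmic scale, to a suitable power of $Y$. To control all subgroups, we stack blocks. Let $\Lambda\le X\le T$, to be chosen in \eqref{eq:X}, and set
\[
X_j:=X^{2^{-j}}\qquad(0\le j\le J),
\]
where $J\ll\log\log T$ is determined by $\Lambda\le X_J<\Lambda^2$. A {\bf tower} is a product of independent factors
\[
\tau=g_0B_0B_1\cdots B_J,
\]
where $g_0$ is a spacer and $B_j$ is a block at scale $X_j$. The frame of $\tau$ is the collection of the frames of its blocks, and it is good if they all are. It does not include $g_0$.

Call an irreducible unitary representation $\rho=\bigotimes_{p\mid q}\rho_p$ of $G_q$ {\bf primitive} if every $\rho_p$ is nontrivial.

\begin{prop}\label{prop:tower}
There is an $\eta>0$, independent of $X$ and $T$, such that the following holds for large $T$. Given any good frame, any $1<q\le X$ and any primitive representation $\rho$ of $G_q$,
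\[
\|\E\,\rho(\tau)\|\le\min(q^{-\eta},\,e^{-c\ell}).
\]
\end{prop}

\begin{proof}
All probabilities are conditional on the frame. The bound $e^{-c\ell}$ follows from Theorem \ref{thm:gap}, applied to $g_0$. It also gives the other bound when $q$ is bounded, so we may assume that $q$ is large.

We claim that, for a fixed $\vep>0$,
\begin{equation}\label{eq:nonconc}
\PP(\tau\bmod q\in xHy)<[G_q:H]^{-\vep}
\end{equation}
for all $x,y\in G_q$ and all proper subgroups $H$. By independence, it suffices to prove this, for each $H$, with one factor of $\tau$ in place of $\tau$.

Let $H_p$ be the projection of $H$ to $G_p$, and let $q'$ be the product of the primes $p\mid q$ with $H_p\ne G_p$. By (F2) and Goursat's lemma, $H$ maps onto $G_{q/q'}$. So
\[
I:=[G_q:H]\le|G_{q'}|\le(q')^m.
\]
Every value of $B_j$ has norm at most $X_j^{2D}$. Hence there is a $C_2\ge1$ such that, if we list the entries of $\Ad B_j$ for any $D$ values of $B_j$ as the rows of a matrix, then all its $D\times D$ minors are at most $X_j^{C_2}$ in absolute value.

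Suppose first that $q'\le X_J^{C_2}$. Then $2\le I\le e^{2C_1C_2m\ell}$. Take $\vep\le\min(\frac12,\frac c{4C_1C_2m})$. Theorem \ref{thm:gap}, applied to the action on $G_q/H$, gives
\[
\PP(g_0\bmod q\in xHy)\le I^{-1}+e^{-c\ell}\le(2^{-1/2}+e^{-c\ell/2})I^{-\vep}<I^{-\vep}.
\]

Suppose now that $q'>X_J^{C_2}$. As $q'\le X$, there is a $j$ with $X_j^{C_2}<q'\le X_j^{2C_2}$. By Lemma \ref{lem:subgroup}, the set $xHy$ is covered by $C^{\omega(q')}$ two-sided translates of
\[
G_{q/q'}\times\prod_{p\mid q'}H'_p.
\]
If $D$ values of $B_j$ reduce into one translate, then their adjoint matrices are linearly dependent modulo each $p\mid q'$. The minors above are then divisible by $q'$ and smaller than $q'$, so they vanish. Thus the adjoint matrices of all values of $B_j$ in that translate lie in one proper subspace of $\cA$. Corollary \ref{cor:growth} gives $\cN(X_j)\ge X_j^{\delta/2}$, so \eqref{eq:block} yields
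\[
\PP(B_j\bmod q\in xHy)\le C^{\omega(q')}D\,\theta(X_j)\ll C^{\omega(q')}(q')^{-\delta/(4DC_2)}.
\]
Here $q'>\Lambda$ is large and $C^{\omega(q')}=(q')^{o(1)}$. This proves \eqref{eq:nonconc}, provided also that $\vep\le\delta/(8DC_2m)$. We shall assume $\vep\le1/(8m)$ as well.

Let $\mu$ be the law of $\tau^{-1}\tau'\bmod q$, where $\tau'$ is an independent copy of $\tau$ with the same frame. It is symmetric, and all its convolution powers inherit \eqref{eq:nonconc}. Taking $H$ trivial shows that their $\ell^2$ norms are at most $|G_q|^{-\vep/2}$. So, by Theorem \ref{thm:flat}, each squaring gains a factor $|G_q|^{-\vep\vep'/4}$ until the norm is at most $|G_q|^{-1/2+\vep}$. This happens within $i:=\lceil2/(\vep\vep')\rceil$ steps. Since $\rho(\mu)=(\E\rho(\tau))^*\,\E\rho(\tau)$, Plancherel's formula gives
\[
\dim\rho\cdot\|\E\,\rho(\tau)\|^{2^{i+2}}\le|G_q|\,\|\mu^{*2^i}\|_2^2\le|G_q|^{2\vep}\le q^{1/4}.
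\]
By (F2) we have $\dim\rho\ge q^{1/2}$. So we may take $\eta=2^{-i-4}$.
\end{proof}

\subsection{Stage 2: Proof of Theorem \ref{thm:main}}\

Put $r:=1+\lceil(m+2)/\eta\rceil$, and let
\[
\g=\tau_1\tau_2\cdots\tau_r
\]
be a product of independent towers. It contains $O(\log\log T)$ letters and spacers. Since $\prod_jX_j=X^2/X_J$, there is a constant $C_3$, independent of $X$, with
\[
\|\g\|\le X^{2rD}\exp\big(C_3(\log\log T)^2\big).
\]
We now define $X$ by
\begin{equation}\label{eq:X}
X^{2rD}\exp\big(C_3(\log\log T)^2\big)=T.
\end{equation}
Then $\|\g\|\le T$ always. For large $T$ we have $X\ge T^{1/(3rD)}$, and
\begin{equation}\label{eq:prodX}
\prod_{j=0}^JX_j^{rD}=T\exp\big(-O((\log\log T)^2)\big).
\end{equation}

\begin{lem}\label{lem:sieve}
There is an $R$, independent of $T$, such that
\[
\PP\big(\Omega(f(\g))\le R\big)\gg(\log T)^{-\kappa}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:block}, all the frames are good with probability $1-o(1)$. Condition on any choice of good frames.

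Write the indicator function of $\{f=0\}$ on $G_p$ as $\beta(p)+\psi_p$, so that $\psi_p$ has mean zero. Put $\psi_d=\prod_{p\mid d}\psi_p$, and extend $\beta$ multiplicatively. The function $\psi_d$ is bounded by $1$, and its Fourier expansion on $G_d$ involves only primitive representations. For $1<d\le X$, Fourier inversion, Cauchy--Schwarz and Proposition \ref{prop:tower} give
\[
|\E\,\psi_d(\g)|\le|G_d|^{1/2}\,e^{-c\ell}d^{-(r-1)\eta}\le e^{-c\ell}d^{-2}.
\]
Now $\PP(q\mid f(\g))=\sum_{d\mid q}\beta(q/d)\,\E\,\psi_d(\g)$. By (F4) and \eqref{eq:ell},
\begin{equation}\label{eq:level}
\sum_{q\le X}\big|\PP(q\mid f(\g))-\beta(q)\big|\ll e^{-c\ell}\prod_{p\le X}\Big(1+\frac\kappa p\Big)\ll(\log T)^{-\kappa-1}.
\end{equation}

We apply the fundamental lemma of the sieve \cite[Lemma 6.3]{IK04}. Let $z=X^{1/u}$, where $u$ is a constant which is large in terms of $\kappa$, and let $\Pi$ be the product of the primes $p<z$ not dividing $M$. The lemma provides weights $|\lambda_q|\le1$, supported on the divisors $q\le X$ of $\Pi$, such that
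\[
\sum_{q\mid a}\lambda_q\le\mathbf 1_{\gcd(a,\Pi)=1}\quad(a\in\Z),\qquad
\sum_q\lambda_q\beta(q)\ge\frac12\prod_{p\mid\Pi}(1-\beta(p))\gg(\log T)^{-\kappa}.
\]
Together with \eqref{eq:level}, this shows that $f(\g)$ is coprime to $\Pi$ with probability $\gg(\log T)^{-\kappa}$. In that event, \eqref{eq:badprimes} shows that every prime factor of the nonzero integer $f(\g)/f(1)$ is at least $z\ge T^{1/(3rDu)}$. Since $f(\g)\ll T^{\deg f}$, we may take $R=\Omega(f(1))+\lceil3rDu\deg f\rceil+1$.
\end{proof}

It remains to see that this probability is shared among many group elements. Each letter $s$ in the word $\g$ is followed immediately by a spacer $g$. Let $t$ be the product of everything to the right of $g$. Let $\mathcal T$ be the event that $(s,g,t)$ is $\Lambda$-transverse for every letter. We no longer condition on the frames, so $g$ is independent of $(s,t)$, and \eqref{eq:transprob} gives
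\begin{equation}\label{eq:T}
1-\PP(\mathcal T)\ll e^{-c\ell}\log\log T=o\big((\log T)^{-\kappa}\big).
\end{equation}

\begin{lem}\label{lem:atoms}
For every $\g_*\in\G$,
\[
\PP(\g=\g_*\text{ and }\mathcal T)\le\exp\big(O((\log\log T)^2)\big)\prod_{j=0}^J\cN(X_j)^{-rD}.
\]
\end{lem}

\begin{proof}
We reconstruct the word from its value $\g_*$, from left to right. The initial spacer of a tower has $\Lambda^{O(1)}$ possible values. When we reach a letter, the product $sgt$ is known, and Lemma \ref{lem:mult} leaves $(\log T)^{O(1)}$ possibilities for $(s,g,t)$. There are $O(\log\log T)$ steps. So on $\mathcal T$, at most $\exp(O((\log\log T)^2))$ sequences of letters can produce $\g_*$. Each sequence has probability
\[
\prod_j|S(X_j)|^{-rD}\le\prod_j\big(2/\cN(X_j)\big)^{rD}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:sieve} and \eqref{eq:T}, the events $\Omega(f(\g))\le R$ and $\mathcal T$ occur together with probability $\gg(\log T)^{-\kappa}$. Dividing by the bound of Lemma \ref{lem:atoms}, we obtain
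\begin{equation}\label{eq:final}
\cN_{f,R}(T)\ge\exp\big(-O((\log\log T)^2)\big)\prod_{j=0}^J\cN(X_j)^{rD}.
\end{equation}
Every $X_j$ is at least $\Lambda$, which tends to infinity with $T$. So Corollary \ref{cor:growth} gives $\cN(X_j)=X_j^{\delta+o(1)}$ uniformly in $j$, and \eqref{eq:main} follows from \eqref{eq:prodX} and \eqref{eq:final}.

Under the additional hypothesis, we have $\cN(X_j)\ge X_j^\delta(\log T)^{-O(1)}$. Since $J\ll\log\log T$, the same two formulas give \eqref{eq:main2}.
\end{proof}

\section{Primes in the Lacunary Orbits}\label{sec:lac}

We return to the notation of \S\ref{sec:introlac}. Constants may now depend on $\bx_0$. The proof rests on the observation that almost all of $\cO$ lies on a few lines of the hyperboloid.

\subsection{The Lines}\

The group $\SO_Q^\circ(\R)$ preserves each of the two rulings, and an element of $\G$ which preserves the line $\bx_0+\R\be$ fixes the corresponding cusp. It follows that distinct members of $\cL$ lie on distinct real lines, and that the members attached to one cusp are indexed by $\langle u\rangle\backslash\G$. A maximal compact subgroup is transitive on each ruling, so every line passes within $O(1)$ of the origin. We may thus choose $\|\bx_L\|\ll\|\be_L\|$.

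The series $\sum_L\|\be_L\|^{-s}$ is comparable to a sum of at most two Eisenstein series. These converge when $s$ exceeds the critical exponent of $\G$, which is less than $1$; see \cite[\S2]{KK18}. Hence there is an $\alpha>0$ such that, for $Y\ge1$,
\begin{equation}\label{eq:eis}
\#\{L:\|\be_L\|\le Y\}\ll Y,\qquad\sum_{\|\be_L\|>Y}\frac1{\|\be_L\|}\ll Y^{-\alpha}.
\end{equation}

\begin{lem}\label{lem:lines}
All but $O(TY^{-\alpha})$ of the points $\bx\in\cO$ with $\|\bx\|\le T$ lie on some $L\in\cL$ with $\|\be_L\|\le Y$.
\end{lem}

\begin{proof}
We first show that each $\bx=\bx_0\g$ lies on an $L$ with $\|\be_L\|\ll\|\bx\|$. The second isotropic direction in $\bx_0^\perp$ is rational because the first one is, so it contains a nonzero $\be'\in\Z^3$. Write $\g=an_tk$ in Iwasawa coordinates. Here $a$ fixes $\bx_0$ and scales $\be$ and $\be'$ by reciprocal factors, while $\be n_t=\be$ and $\bx_0n_t=\bx_0+t\be$. Then
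\begin{equation}\label{eq:ee}
\|\be\g\|\,\|\be'\g\|\ll1+t^2\ll\|\bx\|^2.
\end{equation}
If $\be'$ is also a cusp, this proves the assertion. It cannot be a radial limit point, for then the nonzero integer vectors $\be'\g$ would accumulate at zero. Since $\G$ is geometrically finite, the only other possibility is that $\be'$ lies outside the limit set. In that case $\|\be'\g\|\gg\|\g\|\gg\|\be\g\|$, because the repelling directions of elements of $\G$ accumulate only on the limit set. So \eqref{eq:ee} gives $\|\be\g\|\ll\|\bx\|$.

A progression with $\|\be_L\|\ll T$ has $O(T/\|\be_L\|)$ points of norm at most $T$. Now sum over $\|\be_L\|>Y$ using \eqref{eq:eis}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lac}}\

Take $Y=(\log T)^{2/\alpha}$. By Lemma \ref{lem:lines}, with an error $O(T/(\log T)^2)$ we may count only points on the $O(Y)$ progressions with $\|\be_L\|\le Y$ and $f(\be_L)\ne0$. These meet one another, and the removed lines, in $O(Y^2)$ points.

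Fix such an $L$, and put $a=f(\bx_L)$ and $b=f(\be_L)$, so that $a,b\ll Y$. The points of $L$ of norm at most $T$ are the $\bx_L+k\be_L$ with $|k|\le T/\|\be_L\|+O(1)$. If $\gcd(a,b)>1$, then $|a+kb|$ is prime for $O(1)$ values of $k$. Otherwise, the Siegel--Walfisz theorem, applied to the classes $\pm a\bmod|b|$, shows that it is prime for
\[
(1+o(1))\,\frac{2|b|}{\varphi(|b|)\,\|\be_L\|}\cdot\frac T{\log T}
\]
values of $k$, uniformly in $L$. The series $\fS$ converges by \eqref{eq:eis}, since $|b|/\varphi(|b|)\ll\log(2+\|\be_L\|)$. Summing over $L$ gives the asymptotic formula.

If $\fS>0$, then $f(\cO)$ contains a progression $a+\Z b$ with $\gcd(a,b)=1$, and hence integers coprime to any given $q$. Conversely, assume that $f(\cO)$ contains integers coprime to any given $q$. Let $q_0$ be the product of the primes $p$ with one of the following properties: $p=2$; the form $Q$ is degenerate modulo $p$; the vector $\bw$ is not $p$-integral; the number $Q(\bw)$ is not a $p$-adic unit; or $\bx_0$ and $\be$ are dependent modulo $p$.

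Let $L=(\bx_0+\Z\be)\g$, and suppose that $p\nmid q_0$ divides both $f(\bx_L)$ and $f(\be_L)$. Modulo $p$, the vectors $\bx_L$ and $\be_L$ span $\be_L^\perp$. So $\bw$ is a multiple of $\be_L$ modulo $p$, and $Q(\bw)\equiv0$, a contradiction. Therefore $\gcd(f(\bx_L),f(\be_L))=1$ as soon as $L$ contains a point $\bx$ with $\gcd(f(\bx),q_0)=1$.

By assumption there is such a point in $\cO$. Its translates under the principal congruence subgroup $\G(q_0)$ have the same property and are Zariski dense in the quadric. One of them lies off the removed lines, and the progression $(\bx_0+\Z\be)\g$ through it contributes a positive term to $\fS$. \qed

\begin{thebibliography}{MVW84}

\bibitem[BG08]{BG08}
J.~Bourgain and A.~Gamburd.
Uniform expansion bounds for Cayley graphs of $\SL_2(\F_p)$.
{\em Ann. of Math. (2)}, 167:625--642, 2008.

\bibitem[BGS10]{BGS10}
J.~Bourgain, A.~Gamburd, and P.~Sarnak.
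Affine linear sieve, expanders, and sum-product.
{\em Invent. Math.}, 179:559--644, 2010.

\bibitem[BGS11]{BGS11}
J.~Bourgain, A.~Gamburd, and P.~Sarnak.
Generalization of Selberg's $3/16$ theorem and affine sieve.
{\em Acta Math.}, 207:255--290, 2011.

\bibitem[BGT11]{BGT11}
E.~Breuillard, B.~Green, and T.~Tao.
Approximate subgroups of linear groups.
{\em Geom. Funct. Anal.}, 21:774--819, 2011.

\bibitem[BISG17]{BISG17}
R.~Boutonnet, A.~Ioana, and A.~Salehi Golsefidy.
Local spectral gap in simple Lie groups and applications.
{\em Invent. Math.}, 208:715--802, 2017.

\bibitem[BK14]{BK14}
J.~Bourgain and A.~Kontorovich.
On Zaremba's conjecture.
{\em Ann. of Math. (2)}, 180:137--196, 2014.

\bibitem[EMO05]{EMO05}
A.~Eskin, S.~Mozes, and H.~Oh.
On uniform exponential growth for linear groups.
{\em Invent. Math.}, 160:1--30, 2005.

\bibitem[Hel08]{Hel08}
H.~A. Helfgott.
Growth and generation in $\SL_2(\Z/p\Z)$.
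{\em Ann. of Math. (2)}, 167:601--623, 2008.

\bibitem[IK04]{IK04}
H.~Iwaniec and E.~Kowalski.
{\em Analytic Number Theory}.
Amer. Math. Soc., 2004.

\bibitem[KK18]{KK18}
D.~Kelmer and A.~Kontorovich.
Effective equidistribution of shears and applications.
{\em Math. Ann.}, 370:381--421, 2018. {\tt arXiv:1506.05534}.

\bibitem[KO12]{KO12}
A.~Kontorovich and H.~Oh.
Almost prime Pythagorean triples in thin orbits.
{\em J. reine angew. Math.}, 667:89--131, 2012.

\bibitem[Kon09]{Kon09}
A.~Kontorovich.
The hyperbolic lattice point count in infinite volume with applications to sieves.
{\em Duke Math. J.}, 149:1--36, 2009.

\bibitem[LS74]{LS74}
V.~Landazuri and G.~M. Seitz.
On the minimal degrees of projective representations of the finite Chevalley groups.
{\em J. Algebra}, 32:418--443, 1974.

\bibitem[LS10]{LS10}
J.~Liu and P.~Sarnak.
Integral points on quadrics in three variables whose coordinates have few prime factors.
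{\em Israel J. Math.}, 178:393--426, 2010.

\bibitem[MO15]{MO15}
A.~Mohammadi and H.~Oh.
Matrix coefficients, counting and primes for orbits of geometrically finite groups.
{\em J. Eur. Math. Soc.}, 17:837--897, 2015.

\bibitem[MVW84]{MVW84}
C.~R. Matthews, L.~N. Vaserstein, and B.~Weisfeiler.
Congruence properties of Zariski-dense subgroups I.
{\em Proc. London Math. Soc. (3)}, 48:514--532, 1984.

\bibitem[Nor87]{Nor87}
M.~V. Nori.
On subgroups of $\GL_n(\F_p)$.
{\em Invent. Math.}, 88:257--275, 1987.

\bibitem[NS10]{NS10}
A.~Nevo and P.~Sarnak.
Prime and almost prime integral points on principal homogeneous spaces.
{\em Acta Math.}, 205:361--402, 2010.

\bibitem[OW16]{OW16}
H.~Oh and D.~Winter.
Uniform exponential mixing and resonance free regions for convex cocompact congruence subgroups of $\SL_2(\Z)$.
{\em J. Amer. Math. Soc.}, 29:1069--1115, 2016.

\bibitem[PR94]{PR94}
V.~Platonov and A.~Rapinchuk.
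{\em Algebraic Groups and Number Theory}.
Academic Press, 1994.

\bibitem[PS16]{PS16}
L.~Pyber and E.~Szab\'o.
Growth in finite simple groups of Lie type.
{\em J. Amer. Math. Soc.}, 29:95--146, 2016.

\bibitem[Qui02]{Qui02}
J.-F. Quint.
Divergence exponentielle des sous-groupes discrets en rang sup\'erieur.
{\em Comment. Math. Helv.}, 77:563--608, 2002.

\bibitem[SGS13]{SGS13}
A.~Salehi Golsefidy and P.~Sarnak.
The affine sieve.
{\em J. Amer. Math. Soc.}, 26:1085--1105, 2013.

\bibitem[SGV12]{SGV12}
A.~Salehi Golsefidy and P.~P. Varj\'u.
Expansion in perfect groups.
{\em Geom. Funct. Anal.}, 22:1832--1891, 2012.

\bibitem[Var12]{Var12}
P.~P. Varj\'u.
Expansion in $\SL_d(\mathcal O_K/I)$, $I$ square-free.
{\em J. Eur. Math. Soc.}, 14:273--305, 2012.

\end{thebibliography}

\end{document}
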